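\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[prop]{Notation}
\newtheorem{remark}[prop]{Remark}

\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\End}{\operatorname{End}}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp bounds for almost regular involutory automorphisms]
{Sharp bounds for uniquely $2$-divisible groups with an almost regular involutory automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be an involutory automorphism of a uniquely $2$-divisible group $U$,
with $m=\prod p^{k_p}$ fixed points. We prove that the possible orders of the
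derived subgroup of $[U,\nu]$ are precisely the divisors of
$\prod p^{k_p(k_p+5)/2}$. We also show that $U$ has a nilpotent subgroup of
class at most $2$ and index at most $m^2$.
\end{abstract}

\maketitle

\section{Introduction}

A group $U$ is {\it uniquely $2$-divisible} when squaring is a bijection of $U$.
Let $\nu$ be an {\it involutory} automorphism of such a group, that is, one of
order $2$. If $\nu$ fixes only the identity, then it inverts every element and
$U$ is abelian. Segev \cite{Se} showed that $U$ is still solvable when $\nu$ is
only {\it almost regular}, meaning that $C_U(\nu)$ is finite.

Segev's argument builds on Shunkov's theorem \cite{Sh} that a periodic group
with an almost regular involution is virtually solvable. For periodic groups,
Hartley and Meixner \cite{HM} found a subgroup of class at most $2$ whose index
is bounded in terms of the order of the centralizer, and Belyaev and Sesekin
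\cite{BS} proved that $[U,\nu]$ has finite index and finite derived subgroup
(see also \cite{B}). Sozutov \cite{So} obtained these finiteness statements,
and a subgroup of class at most $2$ and finite index, for any involution with
finite centralizer such that any two of its conjugates whose product has
infinite order are interchanged by a third. His result applies to
$U\rtimes\lan\nu\ran$, so it already contains Segev's theorem.

Thus, apart from a quotient of order at most $|C_U(\nu)|$, the failure of $U$ to
be abelian is measured by the finite group $[U,\nu]'$. In this paper we find
exactly which orders that group can have. For an odd positive integer
$m=\prod_p p^{k_p}$ put
\[
b(m):=\prod_p p^{\,k_p(k_p+5)/2}.
\]

\begin{thm}\label{thm main}
Let $U$ be a uniquely $2$-divisible group, and let $\nu$ be an involutory
automorphism of $U$ with $|C_U(\nu)|=m<\infty$. Then $|U:[U,\nu]|$ divides $m$,
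and
\[
|[U,\nu]'|\quad\text{divides}\quad b(m).
\]
\end{thm}

There is no further restriction on this order, for any value of $m$.

\begin{thm}\label{thm sharp}
For every odd positive integer $m$ and every divisor $d$ of $b(m)$, there is a
finite group $U$ of odd order with an involutory automorphism $\nu$ such that
$|C_U(\nu)|=m$ and $|[U,\nu]'|=d$.
\end{thm}

\begin{cor}
Let $U$, $\nu$ and $m$ be as in Theorem \ref{thm main}. Then
\begin{enumerate}
\item $|[U,\nu]'|\le m^{(5+\log_3m)/2}$, and equality can occur whenever $m$ is
a power of $3$;
\item if $m$ is a product of $k\ge1$ primes, then $U$ is solvable of derived
length at most $c\log(k+1)$, where $c$ is an absolute constant.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) holds because $k_p\le\log_3m$ for all $p$. The groups $U/[U,\nu]$ and
$[U,\nu]'$ have odd order, so they are solvable, and their composition lengths
are at most $k$ and $k(k+5)/2$. A finite solvable group of composition length
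$n$ has derived length $O(\log(n+1))$ by \cite{G}. This gives (2).
\end{proof}

We also obtain a quadratic bound for the index in the conclusion of Hartley and
Meixner.

\begin{thm}\label{thm index}
Let $U$, $\nu$ and $m$ be as in Theorem \ref{thm main}. Then $U$ has a
$\nu$-invariant nilpotent subgroup $H$ of class at most $2$ such that
$C_H(\nu)=H'$ and
\[
|U:H|\cdot|H'|^2\le m^2 .
\]
\end{thm}

This inequality is sharp for every odd $m$ (Remark \ref{rem sharp}). We do not
claim that $H$ is normal, or that the exponent $2$ is optimal for $|U:H|$ alone.
For comparison, Guralnick and Robinson \cite[Theorem 3]{GR} bound the index of
the Fitting subgroup of a finite $U$ by $m^3$. To our knowledge the bounds in
Theorems \ref{thm main} and \ref{thm index} are new even for finite groups.

Here is the plan of the proof of Theorem \ref{thm main}. We first reduce to a
finite group $H=[H,\nu]$ of odd order and fix a prime $p$. If $p^k$ is the
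$p$-part of $|C_H(\nu)|$, we must show that the $p$-part of the number of
inverted elements of $H'$ is at most $p^{k(k+3)/2}$. For $p$-groups this comes
from the Jacobi identity (Lemma \ref{lem jacobi}). In general we factor out a
smallest normal $p$-subgroup $N$ on which $O^p(H)$ acts nontrivially. The group
$N$ consists of one noncentral chief factor $M$, an image of $\Lambda^2M$, and
an image of the tensor product of $M$ with a section of $H/N$. Modular Clifford
theory bounds these three pieces (Lemma \ref{lem modules}) by just the amount
that the induction allows (Proposition \ref{prop finite}).

Theorem \ref{thm sharp} is proved by constructing groups of class $3$. For
Theorem \ref{thm index} we take a subgroup $H$ minimizing
$|U:H|\,|C_H(\nu)|^2$. The first step of that proof adapts Thompson's argument
\cite{T} that a finite $p$-group has class at most $2$ if all its proper
subgroups have smaller abelianization; see also \cite{Sa}.

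\section{Notation and preliminary results}

\begin{notation}
\begin{enumerate}
\item $U$, $\nu$ and $m$ are as in Theorem \ref{thm main}, and $R:=[U,\nu]$. As
$U$ has no involutions, $m$ is odd.
\item We also let the group $\lan\nu\ran$ of order $2$ act, possibly trivially,
on other groups and modules $X$. Then $X^+$ is the subgroup of elements fixed by
$\nu$, and $X^-$ is the set of elements inverted by $\nu$.
\item $\gamma_i(X)$ is the $i$th term of the lower central series of $X$, and
$[x,y]:=x^{-1}x^y$.
\item $f(n):=n(n+3)/2$. For integers $n,n'\ge0$ we have
\begin{equation}\label{eq f}
2n\le f(n)\qquad\text{and}\qquad f(n+n')=f(n)+f(n')+nn'.
\end{equation}
\end{enumerate}
\end{notation}

Finite groups of odd order are uniquely $2$-divisible. We use their solvability
(the Feit--Thompson theorem) without further mention. The next lemma is
standard.

\begin{lemma}\label{lem basic}
Let $\lan\nu\ran$ act on a uniquely $2$-divisible group $H$.
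\begin{enumerate}
\item Each $h\in H$ is uniquely of the form $sc$ with $s\in H^-$ and $c\in H^+$.
Moreover $[H,\nu]=\lan H^-\ran$, so $H=[H,\nu]H^+$.
\item Finite quotients of $H$ have odd order, and subgroups of finite index in
$H$ are uniquely $2$-divisible.
\item If $N$ is a $\nu$-invariant normal subgroup of finite index, then $H^+$
maps onto $(H/N)^+$. If $H$ is finite, then $|H^\pm|=|N^\pm|\,|(H/N)^\pm|$.
\item If $H=[H,\nu]$, then $\nu$ acts on $\gamma_i(H)/\gamma_{i+1}(H)$ as
$(-1)^i$. If in addition $H^+$ is finite, then $H^+\le H'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad If $h=sc$, then $s^2=hh^{-\nu}$, which gives uniqueness. Conversely,
$hh^{-\nu}$ lies in $H^-$, hence so does its square root $s$, and
$(s^{-1}h)^\nu=sh^\nu=s^{-1}h$. Each $[h,\nu]$ lies in $H^-$, and each
$s\in H^-$ equals $[s^{-1/2},\nu]$.

(2):\quad Squaring is surjective on a finite quotient, hence injective, so the
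quotient has odd order. Let $H_1$ have finite index and let $x^2\in H_1$. Modulo
the normal core of $H_1$, the element $x$ is a power of $x^2$. So $x\in H_1$.

(3):\quad Write $h=sc$ as in (1). If $\nu$ fixes $hN$, then it both fixes and
inverts $sN$, so $s\in N$ by (2). This proves the first assertion and the
formula for $|H^+|$. The formula for $|H^-|$ follows, since $|X|=|X^-||X^+|$ for
$X=H,\ N,\ H/N$.

(4):\quad The abelian group $H/H'$ is generated by inverted elements, so it is
inverted. The first assertion follows from the multilinearity of commutators. If
$H^+$ is finite, its image in $H/H'$ has odd order and is both fixed and
inverted, so it is trivial.
\end{proof}

We need three classical facts about infinite groups.

\begin{lemma}[\cite{N}, Lemma 4.1; \cite{Ro}, 14.5.7 and 14.5.3]\label{lem classical}
\
\begin{enumerate}
\item {\rm(B.~H.~Neumann)} If finitely many cosets of subgroups cover a group,
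then one of these subgroups has finite index.
\item {\rm(Dicman)} A finite conjugation-invariant set of elements of finite
order generates a finite subgroup.
\item {\rm(P.~Hall)} If $H'$ is finite, then the second center of $H$ has finite
index in $H$.
\end{enumerate}
\end{lemma}

The following is a special case of Sozutov's theorem \cite{So}. We include a
short proof; the use of Neumann's lemma here is not new (compare \cite{B,Se}).

\begin{prop}\label{prop FC}
Every element of $R$ has a centralizer of finite index in $U$, and $R'$ is
finite.
\end{prop}
\begin{proof}
Let $\Delta$ be the characteristic subgroup of $U$ formed by the elements with
finitely many conjugates. Fix $g\in U$. For each $a\in U^-$, Lemma
\ref{lem basic}(1) gives $c\in U^+$ with $gac^{-1}\in U^-$. This says that
$g^\nu a^{-1}c^{-1}=ca^{-1}g^{-1}$, or equivalently
\[
(g^{-1}c)^a=c^{-1}g^\nu .
\]
So the elements $a$ giving the same $c$ lie in one right coset of
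$C_U(g^{-1}c)$. Hence $U=U^-U^+$ is covered by finitely many right cosets of the
subgroups $C_U(g^{-1}c)$, $c\in U^+$. By Lemma \ref{lem classical}(1), some
$g^{-1}c$ lies in $\Delta$. As $g$ was arbitrary, $\nu$ is trivial on
$U/\Delta$, that is, $R\le\Delta$.

By Lemma \ref{lem classical}(2), the normal closure $N$ of $R^+$ in $R$ is
finite. Since $R=U^-R^+$, the automorphism $\nu$ inverts every element of $R/N$.
Thus $R/N$ is abelian and $R'\le N$.
\end{proof}

We also quote two results from representation theory. All modules are finite
dimensional.

\begin{lemma}[Green; see \cite{Na}, Theorem 8.11]\label{lem green}
Let $\ff$ be an algebraically closed field of characteristic $p$, and let $D$ be
a normal subgroup of $p$-power index in a finite group $H$. Each irreducible
$\ff D$-module occurs in the restriction of exactly one irreducible
$\ff H$-module, up to isomorphism, and it occurs there with multiplicity one.
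\end{lemma}

\begin{lemma}[\cite{GR}, Theorem 4]\label{lem GR}
Let $M$ be a vector space over a field. A finite irreducible subgroup of
${\rm GL}(M)$ with more than one involution contains an involution $t$ with
$\dim C_M(t)\ge\frac13\dim M$.
\end{lemma}

\begin{cor}\label{cor third}
Let $H=[H,\nu]$ be finite of odd order. Let $M$ be an irreducible module for
$H\rtimes\lan\nu\ran$, over a field of odd characteristic, on which $H$ acts
nontrivially. Then $\dim M\le3\dim M^+$.
\end{cor}
\begin{proof}
As $H=[H,\nu]$, the image of $\nu$ is not central in the image of
$H\rtimes\lan\nu\ran$ in ${\rm GL}(M)$. That group therefore has more than one
involution, and by Sylow's theorem they are all conjugate. Now apply Lemma
\ref{lem GR}.
\end{proof}

\section{The proof of Theorem \ref{thm main}}

\begin{notation}\label{not finite}
\begin{enumerate}
\item In this section $p$ is an odd prime and $\ff$ is an algebraic closure of
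$\ff_p$.
\item For a finite nonempty set $X$, let $p^{\ell(X)}$ be the $p$-part of $|X|$.
If $\lan\nu\ran$ acts on a group $X$ of odd order, put
$\ell^\pm(X):=\ell(X^\pm)$. By Lemma \ref{lem basic}, $\ell=\ell^++\ell^-$, and
both $\ell^+$ and $\ell^-$ are additive in $\nu$-invariant extensions.
\item $H$ is a finite group of odd order on which $\lan\nu\ran$ acts, with
$H=[H,\nu]$. We set $G:=H\rtimes\lan\nu\ran$; this group is generated by the
conjugates of $\nu$.
\item $D:=O^p(H)$ is the subgroup generated by the $p'$-elements of $H$. For a
$G$-module $X$ we put $X_D:=X/[X,D]$, and we write $X_D^-$ for $(X_D)^-$.
\end{enumerate}
\end{notation}

We begin with the estimate needed for $p$-groups. For vector spaces it amounts
to a bound on the number of linear relations among $k$ quadrics in an exterior
algebra, which also follows from the extremal property of lexicographic ideals
\cite{AHH}. We need it for arbitrary finite abelian $p$-groups.

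\begin{lemma}\label{lem jacobi}
Let $V$, $K$, $W$ be finite abelian $p$-groups. Let $\beta\colon V\times V\to K$
and $\mu\colon K\times V\to W$ be biadditive maps whose values generate $K$ and
$W$, respectively. Assume that $\beta$ is alternating and that
\begin{equation}\label{eq jacobi}
\mu(\beta(x,y),z)+\mu(\beta(y,z),x)+\mu(\beta(z,x),y)=0
\end{equation}
for all $x,y,z\in V$. Then $\ell(W)\le f(\ell(K))$.
\end{lemma}
\begin{proof}
We use induction on $k:=\ell(K)$, the case $k=0$ being clear. If $k>0$, choose
$a\in V$ such that the subgroup $K_1:=\beta(a,V)$ is nonzero, and put
$r:=\ell(K_1)$. Let
\[
W_0:=\mu(K,a),\qquad W_1:=W_0+\lan\mu(K_1,V)\ran .
\]
Then $\ell(W_0)\le k$. By \eqref{eq jacobi}, the biadditive map
\[
V\times V\to W_1/W_0,\qquad (x,y)\mapsto\mu(\beta(a,x),y)+W_0,
\]
is symmetric. It vanishes when $x$ lies in the kernel of $\beta(a,\cdot)$, hence
also when $y$ does. Its values generate $W_1/W_0$, so this group is a quotient
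of the symmetric square of $K_1$. Writing $K_1$ as a direct sum of cyclic groups
of orders $p^{e_i}>1$, we get
\[
\ell(W_1/W_0)\le\sum_{i\le j}\min(e_i,e_j)\le\sum_ie_i+\sum_{i<j}e_ie_j
\le\frac{r(r+1)}2 .
\]
The induction hypothesis applies to $V$, $K/K_1$ and $W/W_1$. Therefore
\[
\ell(W)\le k+\frac{r(r+1)}2+f(k-r)=f(k)-(r-1)(k-r)\le f(k).\qedhere
\]
\end{proof}

\begin{cor}\label{cor pgroup}
If $H$ is a $p$-group, then $\ell^-(H')\le f(\ell^+(H))$.
\end{cor}
\begin{proof}
Let $\bigoplus L_i$, with $L_i:=\gamma_i(H)/\gamma_{i+1}(H)$, be the associated
Lie ring of $H$. Put
\[
V:=L_1\oplus L_3\oplus\cdots,\quad K:=L_2\oplus L_4\oplus\cdots,\quad
W:=L_3\oplus L_5\oplus\cdots .
\]
By Lemma \ref{lem basic}(4), $\ell(K)=\ell^+(H)$ and $\ell(W)=\ell^-(H')$. Since
$L_{i+1}=[L_i,L_1]$, Lemma \ref{lem jacobi} applies with $\beta$ and $\mu$ given
by the Lie product.
\end{proof}

\begin{lemma}\label{lem modules}
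Let $M$ be an irreducible $\ff G$-module on which $H$ acts nontrivially, and let
$n:=\dim M^+$. Then
\begin{enumerate}
\item $M=\theta_1\oplus\dots\oplus\theta_t$, where the $\theta_i$ are pairwise
nonisomorphic irreducible $\ff D$-modules, permuted transitively by $G$, and no
$\theta_i$ is self-dual;
\item $\dim M^-+\dim(\Lambda^2M)_D^-\le2n$;
\item $\dim(M\otimes Y)_D^-\le n\dim Y^+$ for every $\ff G$-module $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1):\quad Since $|G:H|=2$, the restriction of $M$ to $H$ is either irreducible
or the sum of two nonisomorphic irreducible modules. By Lemma \ref{lem green}
and Clifford's theorem, the restriction to $D$ is a direct sum of pairwise
nonisomorphic irreducible modules $\theta_i$, permuted transitively by $G$. If
one of them were trivial, then $H$ would act on $M$ as a normal $p$-subgroup of
an irreducible group, hence trivially. So no $\theta_i$ is trivial.

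By Brauer's permutation lemma, the number of self-dual irreducible
$\ff D$-modules equals the number of real $p$-regular classes of $D$. This
number is $1$, as $|D|$ is odd. So no $\theta_i$ is self-dual.
\medskip

\noindent
(2):\quad For irreducible $\ff D$-modules $\theta$ and $\eta$, the dual of
$(\theta\otimes\eta)_D$ is ${\rm Hom}_D(\eta,\theta^*)$. Thus
$(\theta\otimes\eta)_D$ has dimension $1$ if $\eta\cong\theta^*$, and is zero
otherwise. By (1) it follows that $\dim(\Lambda^2M)_D$ is the number of pairs
$i<j$ with $\theta_j\cong\theta_i^*$.

If there is no such pair, then (2) is Corollary \ref{cor third}. Otherwise, by
transitivity, these pairs partition $\{1,\dots,t\}$. Then $t$ is even and
$\dim(\Lambda^2M)_D=t/2$. Having odd order, $H$ is not transitive on the
$\theta_i$, so it has two orbits and $\nu$ interchanges them. Hence
$\dim M^-=n$ and $t/2\le\frac12\dim M=n$, and (2) follows.
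\medskip

\noindent
(3):\quad The functor $Y\mapsto(M\otimes Y)_D^-$ is right exact and $\dim Y^+$
is additive in exact sequences. So we may assume that $Y$ is irreducible, and
also that $(M\otimes Y)_D\ne0$. Then some $\theta_i^*$ occurs in $Y$, so $H$
acts nontrivially on $Y$. Applying (1) to $Y$ gives
\[
Y=\eta_1\oplus\dots\oplus\eta_t,\qquad \eta_i\cong\theta_i^*,
\]
and $(M\otimes Y)_D$ is the direct sum of the $t$ lines
$(\theta_i\otimes\eta_i)_D$. The group $G$ permutes the $\theta_i$, the $\eta_i$
and these lines through the same action on the indices. Put $n':=\dim Y^+$. By
Corollary \ref{cor third}, $n,n'\ge1$.

Let $s$ be the number of orbits of length $2$ of $\nu$ on the indices. If $s=0$,
then all conjugates of $\nu$ fix every index, and hence so does $G$. In this
case $t=1\le nn'$ and we are done.

Suppose that $s\ge1$. Among the indices fixed by $\nu$, let $u$ be the number
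with $\theta_i^+\ne0$, and $v$ the number with $\eta_i^+\ne0$. Then $n\ge s+u$
and $n'\ge s+v$. At a fixed index counted by neither $u$ nor $v$, the involution
$\nu$ acts as $-1$ on both $\theta_i$ and $\eta_i$, so it centralizes the
corresponding line. Therefore
\[
\dim(M\otimes Y)_D^-\le s+u+v\le(s+u)(s+v)\le nn'.\qedhere
\]
\end{proof}

\begin{cor}\label{cor modules}
Let $M$ be an irreducible $\ff_pG$-module on which $H$ acts nontrivially, let
$n:=\dim M^+$, and let $Y$ be any $\ff_pG$-module. Then
\[
\dim M^-+\dim(\Lambda^2M)_D^-+\dim(M\otimes Y)_D^-\le f(n)+n\dim Y^+ .
\]
\end{cor}
\begin{proof}
None of these dimensions changes when scalars are extended to $\ff$. Since
$\ff_p$ is perfect, $M\otimes\ff$ is a direct sum of irreducible modules $M_i$.
The group $H$ fixes no nonzero vector, so it acts nontrivially on each $M_i$.
Let $n_i:=\dim M_i^+$, so that $n=\sum n_i$. We have
\[
\Lambda^2\Big(\bigoplus_iM_i\Big)\cong
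\bigoplus_i\Lambda^2M_i\ \oplus\ \bigoplus_{i<j}M_i\otimes M_j .
\]
By Lemma \ref{lem modules} and \eqref{eq f}, the first two terms in the
statement add up to at most $\sum_if(n_i)+\sum_{i<j}n_in_j=f(n)$. By Lemma
\ref{lem modules}(3), the third is at most $n\dim Y^+$.
\end{proof}

\begin{prop}\label{prop finite}
Let $H$ be as in Notation \ref{not finite}(3), and let $k:=\ell^+(H)$. Then
$\ell^-(H')\le f(k)$. Consequently $\ell(H')\le k(k+5)/2$.
\end{prop}
\begin{proof}
The second assertion follows from the first, as $\ell^+(H')\le k$. We prove the
first by induction on $|H|$. Factoring out $O_{p'}(H)$ changes neither $k$ nor
$\ell^-(H')$, so we may assume that $O_{p'}(H)=1$. By Corollary
\ref{cor pgroup} we may assume that $H$ is not a $p$-group. Since $H$ is
solvable, $O_p(H)$ contains its centralizer in $H$, so $D$ does not centralize
$O_p(H)$.

Let $N$ be minimal among the normal $p$-subgroups of $G$ that are not
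centralized by $D$. If $[N,D]<N$, then every $p'$-element of $D$ centralizes
both $[N,D]$ and $N/[N,D]$, and hence centralizes $N$. This is impossible, so
\[
N=[N,D]\le D\cap H'.
\]
Put
\[
Z:=C_N(D),\qquad M:=N/Z,\qquad E:=C_D(M).
\]
Every normal subgroup of $G$ properly contained in $N$ lies in $Z$. Hence $M$ is
an irreducible $\ff_pG$-module, and $M=[M,D]$. Also $Z\le Z(D)$ and $N\le E$, so
$N'\le[N,E]\le Z$. We claim that
\begin{equation}\label{eq Z}
Z=[N,E].
\end{equation}
The nontrivial solvable group $D/E$ acts faithfully and completely reducibly on
$M$. So $O_p(D/E)=1$, and $Q:=O_{p'}(D/E)\ne1$. Now $D/E$ acts on the abelian
$p$-group $\overline N:=N/[N,E]$, and
\[
\overline N=[\overline N,Q]\times C_{\overline N}(Q),
\]
with both factors $G$-invariant. The first factor is not centralized by $Q$,
because $Q$ is faithful on $M$. By the minimality of $N$, that factor is all of
$\overline N$. Hence $Z/[N,E]\le C_{\overline N}(Q)=1$, proving \eqref{eq Z}.

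Since $Z\le Z(D)$, commutation gives a bimultiplicative $G$-equivariant map
$M\times E\to Z$, whose values are fixed by $D$. Let $Y$ be the largest
elementary abelian $p$-quotient of $E/N$. Restricting the map to $M\times N$,
and then considering the whole map modulo $N'$, we obtain $G$-homomorphisms
\[
(\Lambda^2M)_D\to N'\qquad\text{and}\qquad(M\otimes Y)_D\to Z/N'.
\]
The first is clearly onto, and the second is onto by \eqref{eq Z}.

Let $j:=\ell^+(N)$. Then $\dim M^+\le j$ and $\dim Y^+\le\ell^+(H/N)=k-j$. By
Corollary \ref{cor modules},
\[
\ell^-(N)=\ell^-(M)+\ell^-(N')+\ell^-(Z/N')\le f(j)+j(k-j).
\]
By induction, $\ell^-(H'/N)\le f(k-j)$. Adding these two inequalities and using
\eqref{eq f}, we get $\ell^-(H')\le f(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By Lemma \ref{lem basic}(1), $U=RU^+$, so $|U:R|$ divides $m$. By Proposition
\ref{prop FC}, $R'$ is finite. Hence some finite subset of $U^-$ generates a
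subgroup $R_0$ with $R_0'=R'$.

Again by Proposition \ref{prop FC}, $C_U(R_0)$ has finite index in $U$. Its
normal core has odd index by Lemma \ref{lem basic}(2), so $R_0/Z(R_0)$ is finite
of odd order. Thus $Z(R_0)$ is a finitely generated abelian group, and the order
$e$ of its torsion subgroup is odd. The subgroup $B:=\{z^e\mid z\in Z(R_0)\}$ is
then torsion-free, characteristic in $R_0$, and of finite odd index.

The group $H:=R_0/B$ is generated by inverted elements, so $H=[H,\nu]$. As
$B\cap R'=1$, the natural map $R'\to H'$ is an isomorphism commuting with $\nu$.
By Lemma \ref{lem basic}(4), $H^+\le H'$, so $|H^+|=|(R')^+|$ divides $m$.
Applying Proposition \ref{prop finite} for each odd prime $p$, we conclude that
$|R'|=|H'|$ divides $b(m)$.
\end{proof}

\section{The proof of Theorem \ref{thm sharp}}

\begin{prop}\label{prop example}
For each odd prime $p$ and each $k\ge0$ there is a finite $p$-group $P=P_k$ of
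class at most $3$, with an action of $\lan\nu\ran$, such that $P=[P,\nu]$ and
\[
|P^+|=|P':\gamma_3(P)|=p^k,\qquad|\gamma_3(P)|=p^{f(k)}.
\]
\end{prop}
\begin{proof}
Take $P_0:=1$, and let $k\ge1$. Let $A$ be the free module with basis $e_0$ over
$\ff_p[y_1,\dots,y_k]/(y_1,\dots,y_k)^3$. Let $B$ be the free module with basis
$e_1,\dots,e_k$ over $\ff_p[x]/(x^3)$. In these two rings the units
\[
u_i:=1+y_i+\tfrac12y_i^2,\qquad v:=1+x+\tfrac12x^2
\]
have order $p$, and changing the signs of the variables inverts them. Letting
the units act by multiplication, form the $p$-group
\[
T:=(A\rtimes\lan u_1,\dots,u_k\ran)\times(B\rtimes\lan v\ran),
\]
which has class $3$. The following rules define an involutory automorphism $\nu$
of $T$:
\[
g(y)e_0\mapsto-g(-y)e_0,\quad u_i\mapsto u_i^{-1},\quad
g(x)e_i\mapsto-g(-x)e_i,\quad v\mapsto v^{-1},
\]
where $1\le i\le k$. It inverts the elements
\[
a:=(e_0,v),\qquad b_i:=(u_i,e_i)\quad(1\le i\le k).
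\]
So $P:=\lan a,b_1,\dots,b_k\ran$ satisfies $P=[P,\nu]$.

The $b_i$ commute with each other. In the elementary abelian group $A\times B$
we compute
\begin{align*}
[a,b_i]&=\big((y_i+\tfrac12y_i^2)e_0,\ -(x+\tfrac12x^2)e_i\big),\\
[a,b_i,b_j]&=(y_iy_je_0,\ 0),\\
[a,b_i,a]&=(0,\ -x^2e_i).
\end{align*}
The elements in the last two lines generate $\gamma_3(P)$, which therefore has
rank $k(k+1)/2+k=f(k)$. The $k$ elements in the first line generate $P'$ modulo
$\gamma_3(P)$ and are linearly independent modulo $\gamma_3(P)$. Finally,
$|P^+|=|P':\gamma_3(P)|$ by parts (3) and (4) of Lemma \ref{lem basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
Multiplying by an inverted group of order $3$ makes $\nu$ nontrivial and changes
neither of the two orders in question. Both orders are multiplicative in direct
products. So we may ignore whether $\nu$ is trivial, and assume that $m=p^k$ and
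$d=p^e$ with $0\le e\le k+f(k)$.

If $e\ge k$, take the quotient of $P_k$ by a subgroup of $\gamma_3(P_k)$ of
order $p^{k+f(k)-e}$. This subgroup is central and inverted, so the quotient
still has $p^k$ fixed points. If $e<k$, take the direct product of
$P_e/\gamma_3(P_e)$ with a cyclic group of order $p^{k-e}$ centralized by $\nu$.
\end{proof}

\section{The proof of Theorem \ref{thm index}}

Among the $\nu$-invariant subgroups $H$ of finite index in $U$, choose one for
which the positive integer $|U:H|\,|H^+|^2$ is smallest, and subject to this
$|U:H|$ is largest. Comparison with $U$ gives
\begin{equation}\label{eq weight}
|U:H|\,|H^+|^2\le m^2 .
\end{equation}
The choice of $H$ also ensures that
\begin{itemize}
\item[$(*)$] no proper $\nu$-invariant subgroup $H_1$ of $H$ satisfies
$|H:H_1|\le|H^+:H_1^+|^2$.
\end{itemize}
By Lemma \ref{lem basic}, $H$ is uniquely $2$-divisible and $H=[H,\nu]H^+$. Thus
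$|H:[H,\nu]|=|H^+:[H,\nu]^+|$, and $(*)$ forces $H=[H,\nu]$. Hence $H'\le R'$ is
finite of odd order, and $H^+\le H'$. Write $\gamma_i:=\gamma_i(H)$.

\begin{lemma}\label{lem gamma}
$\gamma_3=\gamma_4$.
\end{lemma}
\begin{proof}
Otherwise there is a nonzero homomorphism $\varphi\colon\gamma_3\to\qq/\zz$
vanishing on $\gamma_4$. The rule $(c,x)\mapsto\varphi([c,x])$ defines a nonzero
biadditive pairing of $\gamma_2/\gamma_3$ with $H/\gamma_2$. Let $K/\gamma_3$
and $V/\gamma_2$ be its two kernels. As $\gamma_2$ is finite, duality gives
\[
r:=|\gamma_2:K|=|H:V|>1 .
\]
Both $K$ and $V$ are normal in $H$, and they are $\nu$-invariant by Lemma
\ref{lem basic}(4). For $x,y\in V$ and $z\in H$, the Jacobi identity gives
\[
\varphi([x,y,z])=-\varphi([y,z,x])-\varphi([z,x,y])=0 .
\]
So $V/K$ is abelian.

Now $\nu$ inverts $V/\gamma_2$ and centralizes $\gamma_2/K$, which has odd order
$r$. Therefore $x\mapsto xx^\nu$ is a homomorphism $V/K\to\gamma_2/K$ that is
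bijective on $\gamma_2/K$. Let $H_1/K$ be its kernel. Then $H_1$ is
$\nu$-invariant, $|H:H_1|=r^2$, and $H_1\cap\gamma_2=K$. Since
$H^+\le\gamma_2$, Lemma \ref{lem basic}(3) gives
$|H^+:H_1^+|=|\gamma_2^+:K^+|=r$. This contradicts $(*)$.
\end{proof}

\begin{lemma}\label{lem nilpotent}
$H$ is nilpotent.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{lem classical}(3), some quotient $X$ of $H$ by a
$\nu$-invariant normal subgroup is finite and not nilpotent. Take $|X|$ as small
as possible. By Lemma \ref{lem basic}, $|X|$ is odd and $H^+$ maps onto $X^+$.
Taking preimages, we see that $(*)$ holds with $X$ in place of $H$.

By minimality, $X$ has a unique minimal $\nu$-invariant normal subgroup $M\ne1$,
and $X/M$ is nilpotent. The group $M$ is an elementary abelian $p$-group for
some prime $p$. The number of Hall $p'$-subgroups of $X$ is odd, so one of them,
say $Q_0$, is $\nu$-invariant. As $MQ_0$ is normal in $X$, the Frattini argument
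gives $X=MQ$ with $Q:=N_X(Q_0)$.

If $M\le Q$, then $Q_0$ is normal in $X$. The uniqueness of $M$ then gives
$Q_0=1$, so $X$ is a $p$-group, a contradiction. Hence the $\nu$-invariant
normal subgroup $C_Q(M)$ of $X$ does not contain $M$, and so it is trivial. Thus
$X=M\rtimes Q$, and $M$ is an irreducible $Q\lan\nu\ran$-module on which $Q$ is
faithful. Also $Q=[Q,\nu]\ne1$ is a nilpotent quotient of $H$. By Lemma
\ref{lem gamma} it has class at most $2$, so $Q^+=Q'\le Z(Q)$ by Lemma
\ref{lem basic}(4).

Suppose that $\nu$ inverts some $z\ne1$ in $Z(Q)$. Then $C_M(z^2)$ is a proper
submodule, hence zero. So $z-z^{-1}$ is an invertible operator on $M$. It
anticommutes with $\nu$, whence $|M^+|=|M^-|$. But then
\[
|X:Q|=|M^+|^2=|X^+:Q^+|^2,
\]
contrary to $(*)$.

It follows that $Z(Q)=Q^+$. This group has odd order $c\ge3$, and it embeds in
the multiplicative group of the finite field $\ff_q:=\End_{Q\lan\nu\ran}(M)$. As
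$q$ is odd, $q\ge7$. View $M$ as an $\ff_q$-space and let $n:=\dim M^+$. By
Corollary \ref{cor third}, $\dim M\le3n$.

Each $g\in Q$, regarded as an element of $\End_{\ff_q}(M)$, is a common
eigenvector for conjugation by $Q$, with character
$x\mapsto[g,x]\in\ff_q^\times$. Elements in different cosets of $Z(Q)$ give
different characters, so coset representatives are linearly independent. Hence
\[
|Q:Z(Q)|\le(\dim M)^2\le9n^2\le3\cdot7^n\le cq^n .
\]
The proper subgroup $M^-$ of $X$ contains no nontrivial fixed point, and
\[
|X:M^-|=q^n|Q|\le(cq^n)^2=|X^+|^2 .
\]
This again contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm index}]
By Lemmas \ref{lem gamma} and \ref{lem nilpotent}, $H$ has class at most $2$.
Lemma \ref{lem basic}(4) then gives $H^+=H'$, and \eqref{eq weight} is the
required inequality.
\end{proof}

\begin{remark}\label{rem sharp}
For odd $m>1$, let $V$ be a free $\zz/m\zz$-module with an alternating form
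$\omega$ and an infinite symplectic basis $x_1,y_1,x_2,y_2,\dots$. Define a
group $U:=V\times\zz/m\zz$ and an automorphism $\nu$ by
\[
(v,s)(w,t):=(v+w,\ s+t+\omega(v,w)),\qquad(v,s)^\nu:=(-v,s).
\]
Then $U$ has exponent $m$, so it is uniquely $2$-divisible, and $|U^+|=m$. If
$H$ has finite index in $U$, its image in $V$ contains $x_i-x_j$ and $y_i-y_j$
for some $i\ne j$. Since $\omega(x_i-x_j,y_i-y_j)=2$ is a unit, $|H'|=m$. So the
number $m^2$ in Theorem \ref{thm index} cannot be lowered.
\end{remark}

\begin{thebibliography}{AHH}

\bibitem[AHH]{AHH} A.~Aramova, J.~Herzog, T.~Hibi, {\it Gotzmann theorems for
exterior algebras and combinatorics}, J.~Algebra {\bf 191} (1997), 174--211.

\bibitem[B]{B} V.~V.~Belyaev, {\it Groups with an almost regular involution},
Algebra i Logika {\bf 26} (1987), 531--535.

\bibitem[BS]{BS} V.~V.~Belyaev, N.~F.~Sesekin, {\it Periodic groups with an
almost regular involutive automorphism}, Studia Sci. Math. Hungar. {\bf 17}
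(1982), 137--141.

\bibitem[G]{G} S.~P.~Glasby, {\it The composition and derived lengths of a
soluble group}, J.~Algebra {\bf 120} (1989), 406--413.

\bibitem[GR]{GR} R.~M.~Guralnick, G.~R.~Robinson, {\it Variants of some of the
Brauer--Fowler theorems}, J.~Algebra {\bf 558} (2020), 453--484;
arXiv:1807.00965.

\bibitem[HM]{HM} B.~Hartley, Th.~Meixner, {\it Periodic groups in which the
centralizer of an involution has bounded order}, J.~Algebra {\bf 64} (1980),
285--291.

\bibitem[Na]{Na} G.~Navarro, {\it Characters and Blocks of Finite Groups},
Cambridge University Press, 1998.

\bibitem[N]{N} B.~H.~Neumann, {\it Groups covered by permutable subsets},
J.~London Math. Soc. {\bf 29} (1954), 236--248.

\bibitem[Ro]{Ro} D.~J.~S.~Robinson, {\it A Course in the Theory of Groups},
2nd ed., Springer, 1996.

\bibitem[Sa]{Sa} L.~Sabatini, {\it Nilpotent subgroups of class $2$ in finite
groups}, arXiv:2107.13506.

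\bibitem[Se]{Se} Y.~Segev, {\it Almost regular involutory automorphisms of
uniquely $2$-divisible groups}, arXiv:1009.0381.

\bibitem[Sh]{Sh} V.~P.~Shunkov, {\it Periodic groups with an almost regular
involution}, Algebra i Logika {\bf 11} (1972), 470--493.

\bibitem[So]{So} A.~I.~Sozutov, {\it Groups with an almost regular involution},
Algebra and Logic {\bf 46} (2007), 195--199.

\bibitem[T]{T} J.~G.~Thompson, {\it A replacement theorem for $p$-groups and a
conjecture}, J.~Algebra {\bf 13} (1969), 149--151.

\end{thebibliography}

\end{document}
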